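\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Aut}{{\rm Aut}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}
\begin{center}
{\Large {\bf An elementary proof of the characterization of the vertex operator algebra $V_{L_{2}}^{A_{4}}$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dong and Jiang which characterizes $V_{L_2}^{A_4}$ by the weights of its primary vectors. The proof rests on the fusion rules for $L(1,0)$ and a computation with binary sextics. It uses no modular invariance, tensor category theory, rationality or $C_2$-cofiniteness.

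2020MSC: 17B69
\end{abstract}

\section{Introduction}

Let $L_2$ be the root lattice of $sl(2,\C)$. The fixed point subalgebras of $V_{L_2}$ under $A_4$, $S_4$ and $A_5$ are the exceptional cases in the classification of rational vertex operator algebras with $c=1$. Dong and Jiang \cite{DJ3} characterized the first of them as follows. Suppose that $V$ is simple, rational, $C_2$-cofinite, self-dual, of CFT type and of central charge $1$, and that $V$ is a sum of irreducible Virasoro modules. If the least positive weight of a nonzero primary vector is $9$, then $V\cong V_{L_2}^{A_4}$. In this paper we give a simpler proof of this theorem.

The proof in \cite{DJ3} first finds the character of $V$ from the modularity results of \cite{DLN} and \cite{K}. It then compares structure constants, using a spanning set of $V_{L_2}^{A_4}$ from \cite{DJ2}. Related characterizations are given in \cite{L}. Three recent papers treat the whole classification at $c=1$. Gannon and Rayhaun \cite{GR} use the Serre--Stark theorem and modular tensor categories. S.~Xu \cite{X2} and Carpi, Gaudio and Giorgetti \cite{CGG} use vertex tensor categories and their direct limit completions to pass to commutative algebras with an action of $PSL_2(\C)$, which they identify by the theory of algebraic group actions. Xu then finishes by comparing characters, while \cite{CGG} goes on to classify the extensions of the fixed point subalgebras so obtained. The work \cite{CGG} is the closest to ours, and it also does not require $V$ to be rational. Its antecedents for conformal nets are \cite{C} and \cite{X1}.

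Our proof has three short steps. First, a comparison with a Fock module shows that the weight of every primary vector of $V$ is a square. Second, a dimension count writes the vertex operators of $V$ in terms of those of $V_{L_2}$ and a product on an auxiliary space $R$. Locality makes $R$ a commutative associative algebra, and any homomorphism $R\to\C$ embeds $V$ in $V_{L_2}$. Third, the primary vectors of $V_{L_2}$ are binary forms. The absence of primary vectors of weight $4$ forces the one of weight $9$ to be the sextic $x^5y-xy^5$, up to a scalar and a change of variables, and an orthogonal complement argument shows that this vector and $\omega$ generate $V$.

The second step is not a new idea. The algebra $R$ is the kind of algebra used in \cite{CGG} and \cite{X2}, and the description of intertwining operators behind it is McRae's \cite{Mc}. Our point is that $R$ can be built directly from the axioms, and that nothing about its structure is needed except that it has a maximal ideal. The first and third steps take the place of modular invariance, of the theory of homogeneous spaces, and of the representation theory of $V_{L_2}^{A_4}$. Apart from general facts on vertex operator algebras and the Clebsch--Gordan formula, we quote only Theorems \ref{fusion} and \ref{lattice} below. No result of \cite{DJ2} or \cite{DJ3} is used.

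The paper is organized as follows. Section 2 recalls the quoted results and proves two general lemmas. Section 3 characterizes $V_{L_2}^{A_4}$ among the subalgebras of $V_{L_2}$. Section 4 embeds an abstract $V$ in $V_{L_2}$ and proves the main result, Theorem \ref{main}.

\section{Preliminaries}

We use the terminology of \cite{FLM} and \cite{FHL}, and write $Y(u,z)=\sum_n u_nz^{-n-1}$. Subalgebras always contain the Virasoro vector $\omega$. A homogeneous vector is {\em primary} if it is killed by $L(r)$ for all $r>0$. If $u$ is primary of weight $h$, then
\begin{equation}\label{comm}
[L(r),u_n]=\big((r+1)(h-1)-n\big)u_{n+r}.
\end{equation}
For all $u,v$ we have, on every module,
\begin{equation}\label{iter}
(u_nv)_m=\sum_{i\geq 0}(-1)^i\binom{n}{i}\big(u_{n-i}v_{m+i}-(-1)^nv_{n+m-i}u_i\big).
\end{equation}

A self-dual vertex operator algebra has a nondegenerate invariant bilinear form $\langle\cdot,\cdot\rangle$, which is symmetric \cite{FHL}. Distinct weight spaces are orthogonal, and the adjoint of $L(r)$ is $L(-r)$. If $u$ is primary of weight $h$, the adjoint of $u_n$ is $(-1)^hu_{2h-2-n}$. The orthogonal complement of a subalgebra is a module for that subalgebra.

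Let $L(1,h)$ be the irreducible Virasoro module of central charge $1$ and highest weight $h$. We write $I\binom{M^3}{M^1\ M^2}$ for the space of intertwining operators among $L(1,0)$-modules. The following fusion rules are from \cite{M} and \cite{DJ1}.

\begin{theorem}\label{fusion}
Let $m,n,k,h$ be nonnegative integers, with $h$ not a square.

(1) $\dim I\binom{L(1,k^2)}{L(1,m^2)\ L(1,n^2)}$ is $1$ if $|m-n|\leq k\leq m+n$, and $0$ otherwise.

(2) $\dim I\binom{L(1,k)}{L(1,m^2)\ L(1,h)}$ is $1$ if $k=h$, and $0$ otherwise.
\end{theorem}

Let $G=SL_2(\C)$, let $S^d$ be the $G$-module of forms of degree $d$ in $x,y$, and put $W_n=S^{2n}$. Set $\Omega=\partial_x\otimes\partial_y-\partial_y\otimes\partial_x$. The {\em transvectant} $(f,g)_j$ is obtained from $\Omega^j(f\otimes g)$ by multiplying the two tensor factors. The Clebsch--Gordan formula says that the transvectants are the components of a $G$-isomorphism
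\begin{equation}\label{CG}
S^d\otimes S^e\cong\bigoplus_{j=0}^{\min(d,e)}S^{d+e-2j}.
\end{equation}

Throughout, $U=V_{L_2}$. This is a simple, self-dual vertex operator algebra of CFT type with $c=1$. The Lie algebra $U_1\cong sl(2,\C)$ integrates to an action of $G$ on $U$, and $\Aut(U)=G/\{\pm1\}$. The Heisenberg subalgebra $M(1)$, which is also simple, is the fixed point subalgebra of the diagonal torus. For part (1) below see \cite{DG}, and for part (2) see \cite{KR}.

\begin{theorem}\label{lattice}
(1) As a module for $G$ and the Virasoro algebra,
$$U=\bigoplus_{n\geq0}W_n\otimes L(1,n^2).$$

(2) If $h$ is a positive integer which is not a square, then a Fock module for $M(1)$ of lowest weight $h$ is isomorphic to $L(1,h)$ as a Virasoro module.
\end{theorem}

The first assertion of the next lemma is due to Dong and Mason \cite{DM}. We include the proof.

\begin{lem}\label{inj}
The linear maps on $U\otimes U$ and $U\otimes U\otimes U$ given by
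$$u\otimes v\mapsto Y(u,z)v,\qquad u\otimes v\otimes w\mapsto Y(u,z_1)Y(v,z_2)w$$
are injective.
\end{lem}

\begin{proof}
Suppose $\sum_{i=1}^rY(u^i,z)v^i=0$ with the $v^i$ linearly independent. Let $K$ be the space of all $(w^1,\dots,w^r)\in U^r$ with $\sum_iY(u^i,z)w^i=0$. For such a tuple and $a\in U$, locality gives
$$(z-z')^\ell\sum_iY(u^i,z)Y(a,z')w^i=0$$
for large $\ell$. The sum lies in $U((z))((z'))$, so the factor $(z-z')^\ell$ can be cancelled. Thus $K$ is a submodule of $U^r$ containing $(v^1,\dots,v^r)$. Since $U$ is an irreducible $U$-module with only scalar endomorphisms, the Jacobson density theorem gives $K=U^r$. Hence $Y(u^i,z)\1=0$ and $u^i=0$ for every $i$.

The second map is the first one applied to the last two tensor factors, followed by the first one applied to each coefficient of $z_2$. So it is also injective.
\end{proof}

\begin{lem}\label{norm}
Let $V$ be self-dual, of CFT type, and a sum of irreducible Virasoro modules. If $V$ has a nonzero primary vector of weight $9$, then it has one, $v$, such that $v_{17}v$ is a nonzero multiple of $\1$.
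\end{lem}

\begin{proof}
The space $V_9$ is the orthogonal direct sum of its primary vectors and $\sum_{r>0}L(-r)V_{9-r}$. So the symmetric form is nondegenerate on the primary vectors, and one of them satisfies $0\neq\langle v,v\rangle=\langle v_{-1}\1,v\rangle=-\langle\1,v_{17}v\rangle$.
\end{proof}

\section{The vertex operator subalgebra $V_{L_2}^{A_4}$}

Fix a highest weight vector in each $L(1,n^2)$. For $f\in W_n$ let $\hat f\in U$ be the tensor product of $f$ with this vector. These are all the primary vectors of $U$. By Theorem \ref{lattice}(1), every Virasoro submodule $N$ of $U$ has the form
$$N=\bigoplus_{n\geq 0}N[n]\otimes L(1,n^2),\qquad N[n]=\{f\in W_n\mid \hat f\in N\}.$$

\begin{lem}\label{trans}
Let $f\in W_m$, $g\in W_n$, $|m-n|\leq k\leq m+n$ and $r=m^2+n^2-k^2-1$. Then the component of $\hat f_r\hat g$ in $W_k\otimes L(1,k^2)$ is $c\,\hat p$, where $p=(f,g)_{m+n-k}$ and $c\neq0$ depends only on $m,n,k$. In particular, if $\hat f_r\hat g$ lies in a Virasoro submodule $N$, then $(f,g)_{m+n-k}\in N[k]$.
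\end{lem}

\begin{proof}
This component has weight $k^2$ and depends $G$-equivariantly on $f\otimes g$. By (\ref{CG}) it has the stated form for some constant $c$. To see that $c\ne0$, take a nonzero element $\sum_if^i\otimes g^i$ of the summand $W_k$ of $W_m\otimes W_n$, and put $w^s=\sum_i(\widehat{f^i})_s\widehat{g^i}$. By equivariance every $w^s$ lies in $W_k\otimes L(1,k^2)$, and by Lemma \ref{inj} some $w^s$ is nonzero. Take the largest such $s$. By (\ref{comm}), $L(j)w^s$ is a multiple of $w^{s+j}=0$ for $j>0$. So $w^s$ is primary, and its weight must be $k^2$. Hence $s=r$ and $c\neq0$.
\end{proof}

Put $F=x^5y-xy^5\in W_3$. The next lemma contains all the computation in this paper. Its first part is the classical characterization of the octahedral form.

\begin{lem}\label{sextic}
(1) If $f\in W_3$ satisfies $(f,f)_4=0$ and $(f,f)_6\neq0$, then $f$ is $G$-conjugate to a nonzero multiple of $F$.

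(2) $(x^3y^3,x^3y^3)_4\neq0$.

(3) If $n\geq3$, $g\in W_n$ and $(F,g)_4=(F,g)_5=(F,g)_6=0$, then $g=0$.
\end{lem}

\begin{proof}
Write $f=\sum_i\binom6ia_ix^{6-i}y^i$. Up to nonzero constant factors, $(f,f)_6$ is $a_0a_6-6a_1a_5+15a_2a_4-10a_3^2$, and $(f,f)_4$ is
\begin{align*}
&(a_0a_4-4a_1a_3+3a_2^2)x^4+2(a_0a_5-3a_1a_4+2a_2a_3)x^3y\\
&\quad+(a_0a_6-9a_2a_4+8a_3^2)x^2y^2\\
&\quad+2(a_1a_6-3a_2a_5+2a_3a_4)xy^3+(a_2a_6-4a_3a_5+3a_4^2)y^4.
\end{align*}
The coefficient of $x^2y^2$ gives (2).

For (1), move a zero of $f$ to $(1:0)$, so that $a_0=0$. If $a_1=0$, the coefficients of $x^4$ and $x^2y^2$ give $a_2=a_3=0$, and then $(f,f)_6=0$. So $a_1\neq0$, and a substitution $x\mapsto x+ty$ makes $a_2=0$. The coefficients of $x^4$, $x^3y$ and $xy^3$ now give $a_3=a_4=a_6=0$. Thus $f=6(a_1x^5y+a_5xy^5)$, and $a_5\neq0$ because $(f,f)_6\ne0$. Finally substitute $(x,y)\mapsto(sx,s^{-1}y)$ with $s^8=-a_5/a_1$.

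For (3), the three transvectants are the components under (\ref{CG}) of $\Omega^4(F\otimes g)\in S^2\otimes S^{2n-4}$. Hence
$$0=\Omega^4(F\otimes g)=120\,xy\otimes(g_{yyyy}-g_{xxxx})-240\,x^2\otimes g_{xyyy}+240\,y^2\otimes g_{xxxy},$$
where subscripts denote partial derivatives. As $2n\geq6$, the equations $g_{xyyy}=g_{xxxy}=0$ force $g=ax^{2n}+by^{2n}$. Then $g_{xxxx}=g_{yyyy}$ forces $a=b=0$.
\end{proof}

Let $Q$ be the subalgebra of $U$ generated by $\omega$ and $\hat F$.

\begin{prop}\label{sub}
Let $V$ be a self-dual subalgebra of $U$ with $V[1]=V[2]=0$ and $V[3]\neq0$. Then $V$ is $G$-conjugate to $Q$.
\end{prop}

\begin{proof}
By Lemma \ref{norm} there is $f\in V[3]$ with $\hat f_{17}\hat f\neq0$. Lemma \ref{trans} gives $(f,f)_6\neq0$ and $(f,f)_4\in V[2]=0$. By Lemma \ref{sextic}(1) we may replace $V$ by a conjugate and assume that $Q\subset V$.

Let $N$ be the orthogonal complement of $Q$ in $V$. It is a $Q$-module. We have $N[0]=0$ since $\langle\1,\1\rangle\neq0$, and $N[1]=N[2]=0$ by hypothesis. Suppose $N\neq0$, and take $0\neq g\in N[n]$ with $n$ minimal. Then $n\geq3$, and Lemma \ref{trans} gives $(F,g)_j\in N[n+3-j]=0$ for $j=4,5,6$. This contradicts Lemma \ref{sextic}(3). So $N=0$. Since the form is nondegenerate on each of the finite dimensional weight spaces of $V$, we get $V=Q$.
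\end{proof}

\begin{coro}\label{A4}
For any subgroup $A_4$ of $\Aut(U)$ isomorphic to the alternating group on four letters, $V_{L_2}^{A_4}$ is $G$-conjugate to $Q$.
\end{coro}

\begin{proof}
Automorphisms preserve the invariant form of $U$, so this form is nondegenerate on the fixed points of a finite group. Thus $U^{A_4}$ is self-dual. The group $A_4$ has three elements of order $2$ and eight of order $3$. On $W_1,W_2,W_3$ the former have traces $-1,1,-1$ and the latter have traces $0,-1,1$. So the dimensions of $U^{A_4}[n]=W_n^{A_4}$ for $n=1,2,3$ are
$$\frac{3-3+0}{12}=0,\qquad\frac{5+3-8}{12}=0,\qquad\frac{7-3+8}{12}=1,$$
and Proposition \ref{sub} applies.
\end{proof}

\section{Characterization of $V_{L_2}^{A_4}$}

In this section $V$ is a vertex operator algebra with the following properties:

(A) $V$ is simple, self-dual, of CFT type and of central charge $1$;

(B) $V$ is a sum of irreducible Virasoro modules;

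(C) $V$ has a nonzero primary vector of weight $9$, and none of weight $1$, $2$, $3$ or $4$.

These conditions follow from the hypotheses of \cite{DJ3} recalled in the introduction. By (A) and (B), $V$ is a direct sum of modules $L(1,h)$ with $h$ a nonnegative integer. Each occurs with finite multiplicity, and $L(1,0)$ occurs once.

\begin{lem}\label{square}
If $L(1,h)$ occurs in $V$, then $h$ is a square.
\end{lem}

\begin{proof}
Suppose that $h$ is not a square and that the isotypic component $N=P\otimes L(1,h)$ of $V$ is nonzero. Take $v$ as in Lemma \ref{norm}. It generates a copy of $L(1,9)$, so its modes preserve $N$ by Theorem \ref{fusion}(2).

By Theorem \ref{lattice}(2), identify $L(1,h)$ with a Fock module $(M,Y_M)$ for $M(1)$. Since $M(1)$ is simple, $Y_M(u,z)=0$ only for $u=0$. The primary vector $p=\widehat{x^3y^3}$ is fixed by the diagonal torus, so it lies in $M(1)$. The restriction of $Y_M$ to the Virasoro submodule generated by $p$ is a nonzero element of the one dimensional space $I\binom{L(1,h)}{L(1,9)\ L(1,h)}$. Hence $Y(v,z)|_N=T\otimes Y_M(p,z)$ for some $T\in\End P$. By (\ref{iter}),
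$$Y(v_nv,z)|_N=T^2\otimes Y_M(p_np,z)\qquad(n\in\Z).$$
Take $n=17$. The left side is a nonzero scalar and $p_{17}p\in\C\1$, so $T^2$ is a nonzero scalar $t$. Now take $n=13$. The vector $u=v_{13}v$ has weight $4$, so it lies in $L(1,0)$ by (C), and the left side is $\id\otimes Y_M(u,z)$. Therefore $Y_M(u-tp_{13}p,z)=0$, and $p_{13}p=t^{-1}u\in L(1,0)$. By Lemma \ref{trans} this gives $(x^3y^3,x^3y^3)_4=0$, contrary to Lemma \ref{sextic}(2).
\end{proof}

We can now write $V=\bigoplus_{n\geq0}V^n$, where $V^n=P_n\otimes L(1,n^2)$, $\dim P_n<\infty$ and $P_0=\C$. Define a $G$-module
$$R=\bigoplus_{n\geq0}R_n,\qquad R_n=P_n\otimes W_n^*,$$
with $G$ acting trivially on $P_n$. The space $(W_n^*\otimes W_n)^G$ is spanned by the canonical element $\sum_ie_i^*\otimes e_i$, where $\{e_i\}$ is a basis of $W_n$. So Theorem \ref{lattice}(1) gives identifications of Virasoro modules
$$V^n=(R_n\otimes U)^G,\qquad V=(R\otimes U)^G.$$
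Here $\1=e\otimes\1$ and $\omega=e\otimes\omega$, where $e$ spans $R_0$. The form of the canonical element also shows that
\begin{equation}\label{span}
R={\rm span}\{(\id\otimes\lambda)(u)\mid u\in V,\ \lambda\in U^*\}.
\end{equation}
Omitting summation indices, we write elements of $V$ as $u=\sum a\otimes u'$, $v=\sum b\otimes v'$ and $w=\sum c\otimes w'$, with $a,b,c\in R$ and $u',v',w'\in U$.

\begin{lem}\label{zero}
(1) If $\beta:R\times R\to R$ is bilinear and $\sum\beta(a,b)\otimes Y_U(u',z)v'=0$ for all $u,v\in V$, then $\beta=0$.

(2) If $\beta:R\times R\times R\to R$ is trilinear and $\sum\beta(a,b,c)\otimes Y_U(u',z_1)Y_U(v',z_2)w'=0$ for all $u,v,w\in V$, then $\beta=0$.
\end{lem}

\begin{proof}
In (1), Lemma \ref{inj} gives $\sum\beta(a,b)\otimes u'\otimes v'=0$. Apply arbitrary linear functionals to the factors in $U$ and use (\ref{span}). The proof of (2) is the same.
\end{proof}

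\begin{prop}\label{ring}
There is a commutative associative product on $R$, with identity $e$, such that for all $u,v\in V$
\begin{equation}\label{product}
Y_V(u,z)v=\sum ab\otimes Y_U(u',z)v'.
\end{equation}
\end{prop}

\begin{proof}
Fix $m,n,k$. The group $G$ acts on $U$ by automorphisms, which fix $L(1,0)$. So for each $G$-map $\beta:R_m\otimes R_n\to R_k$, the expression $\sum\beta(a\otimes b)\otimes Y_U(u',z)v'$, with $u\in V^m$ and $v\in V^n$, defines an intertwining operator. This gives a linear map
$${\rm Hom}_G(R_m\otimes R_n,R_k)\longrightarrow I\binom{V^k}{V^m\ V^n},$$
which is injective by Lemma \ref{zero}(1). By (\ref{CG}) and Theorem \ref{fusion}(1), both spaces have dimension $\dim P_m\dim P_n\dim P_k$ if $|m-n|\leq k\leq m+n$, and both vanish otherwise. So the map is bijective. In particular the $V^k$-component of $Y_V$ on $V^m\otimes V^n$ comes from some $\beta$. Adding these maps $\beta$, of which only finitely many are nonzero for given $m$ and $n$, we obtain a bilinear product on $R$ satisfying (\ref{product}).

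The axioms $\1_{-1}u=u=u_{-1}\1$ read $\sum ea\otimes u'=\sum a\otimes u'=\sum ae\otimes u'$. By (\ref{span}), $e$ is a two-sided identity.

Let $u,v,w\in V$. For large $\ell$, locality in $V$ and then locality in $U$ give
\begin{align*}
&(z_1-z_2)^\ell\sum a(bc)\otimes Y_U(u',z_1)Y_U(v',z_2)w'\\
&\qquad=(z_1-z_2)^\ell\sum b(ac)\otimes Y_U(v',z_2)Y_U(u',z_1)w'\\
&\qquad=(z_1-z_2)^\ell\sum b(ac)\otimes Y_U(u',z_1)Y_U(v',z_2)w'.
\end{align*}
The first and last sums lie in $(R\otimes U)((z_1))((z_2))$, so we may cancel $(z_1-z_2)^\ell$. By Lemma \ref{zero}(2), $a(bc)=b(ac)$ for all $a,b,c\in R$. Taking $c=e$ gives $ab=ba$. Then $a(bc)=a(cb)=c(ab)=(ab)c$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Every vertex operator algebra $V$ satisfying (A)--(C) is isomorphic to $V_{L_2}^{A_4}$.
\end{theorem}

\begin{proof}
The quotient of $R$ by a maximal ideal is a field of at most countable dimension over $\C$. It equals $\C$, since for a transcendental element $t$ the elements $(t-\lambda)^{-1}$, $\lambda\in\C$, would be linearly independent. So there is an algebra homomorphism $\chi:R\to\C$ with $\chi(e)=1$. Define
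$$\phi:V\to U,\qquad\phi(u)=\sum\chi(a)u'.$$
Then $\phi(\1)=\1$ and $\phi(\omega)=\omega$, and (\ref{product}) gives $\phi(Y_V(u,z)v)=Y_U(\phi(u),z)\phi(v)$. As $V$ is simple, $\phi$ is injective. By (A) and (C), the subalgebra $\phi(V)$ of $U$ satisfies the hypotheses of Proposition \ref{sub}, so it is $G$-conjugate to $Q$. By Corollary \ref{A4}, so is $V_{L_2}^{A_4}$.
\end{proof}

\end{document}
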